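\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\vo}{\mathring{\mathbf{v}}}

\begin{document}

\title{Rational honeycomb edges, flat bands and a cubic identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cut the tight binding model of graphene along a line parallel to a lattice
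vector. Fefferman, Fliss and Weinstein determined, for every such line, the
quasimomenta at which a zero energy edge state exists and the sublattice that
carries it. We give a short, self-contained proof of their theorem. The root
count at its center is obtained by applying Rouch\'e's theorem to the
factorization of $x^3+y^3+z^3-3xyz$. One argument covers all rational edges and
all quasimomenta, and it also gives the states explicitly.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the tight binding model of graphene, an electron hops between nearest
neighbors of the honeycomb $\HH$, which is the union of two translates of a
triangular lattice $\Lambda$. Their points are called $A$-sites and $B$-sites.
When the honeycomb is cut, states of zero energy may appear along the cut. It has
long been known that they do so for the classical zigzag edge, and that they do
not for the classical armchair edge \cite{Fujita,Nakada}.

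Let $\bl$ be a line parallel to a primitive vector $\bv_1\in\Lambda$. Such a line
is a \emph{rational edge}. Let $\HH_\sharp$ be the set of sites in one of the two
closed half-planes bounded by $\bl$, and let $H_\sharp$ be the nearest neighbor
Hamiltonian on $\HH_\sharp$. A \emph{zero energy edge state} with quasimomentum
$k\in[0,2\pi]$ is a nonzero function $\psi$ on $\HH_\sharp$ such that
\begin{equation}\label{eq:es}
 H_\sharp\psi=0,\qquad \psi(\br+\bv_1)=e^{ik}\psi(\br),\qquad
 \sum_{\br\in\HH_\sharp/\Z\bv_1}|\psi(\br)|^2<\infty .
\end{equation}
An interval of $k$ on which such states exist is a \emph{flat band}. Fefferman,
Fliss and Weinstein \cite{FFW,FFW-PNAS} found the flat bands of all rational
edges. The purpose of this article is to give a simpler proof of their result.

\subsection{Summary of results}

Write $D_A$ and $D_B$ for the distances from $\bl$ to the nearest $A$-site and
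the nearest $B$-site of $\HH_\sharp$, and put
$\mu=\frac{\sqrt3}{2}|\bv_1|^{-1}$. In the terminology of \cite{FFW}, the edge
is
\begin{itemize}
\item \emph{armchair} if $D_A=D_B$;
\item \emph{balanced zigzag} if $|D_A-D_B|=\mu/3$;
\item \emph{unbalanced zigzag} if $|D_A-D_B|=2\mu/3$.
\end{itemize}
We shall see in Section~\ref{sec:frontier} that no other case occurs. Let
\[
 I=\Big(\frac{2\pi}{3},\frac{4\pi}{3}\Big),\qquad
 J=[0,2\pi]\setminus\Big[\frac{2\pi}{3},\frac{4\pi}{3}\Big].
\]

\begin{theorem}[Fefferman, Fliss and Weinstein]\label{thm:main}
Let $\bl$ be a rational edge and let $k\in[0,2\pi]$.
\begin{enumerate}
\item[(a)] An armchair edge has no zero energy edge state.
\item[(b)] A zigzag edge has a zero energy edge state exactly for the values of
$k$ in the table below. The state is then unique up to a constant factor, and it
vanishes off the indicated sublattice.
\end{enumerate}
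\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
 & $D_A<D_B$ & $D_B<D_A$\\ \hline
balanced & $A$-sites, $k\in I$ & $B$-sites, $k\in I$\\ \hline
unbalanced & $A$-sites, $k\in J$ & $B$-sites, $k\in J$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

As in \cite{FFW}, the problem reduces to counting the zeros in the unit disc of a
sum $x+y+z$ of three monomials in one complex variable, each of modulus one on
the unit circle. Our observation is that the product
\begin{equation}\label{eq:cubic}
 (x+y+z)(\omega x+\omega^2y+z)(\omega^2x+\omega y+z)=x^3+y^3+z^3-3xyz,
 \qquad \omega=e^{2\pi i/3},
\end{equation}
is much easier to handle than its first factor. On the unit circle the single
monomial $3xyz$ dominates $x^3+y^3+z^3$, so Rouch\'e's theorem counts the zeros
of the product at once. The three factors are copies of $x+y+z$, with $k$ shifted
by multiples of $2\pi/3$. We therefore know the sum of three values of the count.
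Since these values differ by at most one, the sum determines them.

\subsection{Relation to previous work and an open question}

The closest work is \cite{FFW}. There the zeros are located one by one. The
trinomial equation is solved in polar form with inverse cosines, a monotonicity
lemma is proved for the resulting function of the modulus, and the admissible
angles are enumerated. The zeros are then shown to be simple, so that the
boundary conditions form a Vandermonde system. The classical zigzag direction is
treated separately. None of these steps is needed below. We keep from
\cite[Section~4]{FFW} the idea of perturbing $k$ at the values where a zero lies
on the unit circle.

Earlier, Akhmerov and Beenakker \cite{AB} counted decaying modes for their
``minimal'' boundaries, using a period that is tripled if necessary. Their count
of edge states is the counterpart of our sum rule \eqref{eq:sum}. Ryu and
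Hatsugai \cite{RH} related zero modes to winding numbers. Delplace, Ullmo and
Montambaux \cite{DUM} assumed this relation for a large class of edges, and found
the winding number graphically from the discontinuities of the Bloch phase.
Schulz-Baldes and Stoiber \cite{SS} proved an index formula for the signed
density of zero modes along any edge, rational or not; for a rational edge this
is an average over $k$. One could also count the zeros with Bohl's theorem on
trinomials \cite{Bohl} (see \cite{BBN} for a statement), which expresses the
count as the number of integers in an interval defined by the angles of a
triangle. Our proof needs no computation of angles, no count of signed crossings
and no index theory.

Two of our ingredients are classical. Lemma~\ref{lem:WH} is the Wiener--Hopf
method for a banded Toeplitz matrix; see \cite[Chapter~1]{BG}. Multiplying a
symbol by its twists by roots of unity is the usual way to enlarge a unit cell;
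see, for example, \cite{KOS}. We have not found elsewhere the use of
\eqref{eq:cubic} and Rouch\'e's theorem to count these zeros.

The method depends on the decoupling of the two sublattices at zero energy. We do
not know whether it can be adapted to the dispersive edge states observed
numerically in \cite{FFW}.

\subsection{Structure of the paper}

Section~\ref{sec:setup} turns \eqref{eq:es} into a difference equation on a
half-line. Section~\ref{sec:zero} deduces Theorem~\ref{thm:main} from a root
count, Proposition~\ref{prop:count}, which is proved in Section~\ref{sec:count}.
Section~\ref{sec:formula} records a formula for the states.

\subsection{Notation}

We write $\T$ for the unit circle and $\omega=e^{2\pi i/3}$. For a nonzero
Laurent polynomial $f(\zeta)$, let $\cN[f]$ be the number of its zeros minus the
number of its poles in the \emph{open} unit disc, counted with multiplicity. This
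number is additive under products and is unchanged by rotations of $\zeta$. We
use Rouch\'e's theorem in the following form: if Laurent polynomials $f$ and $g$
satisfy $|f-g|<|g|$ on a circle centered at $0$, then the number of zeros minus
the number of poles inside that circle is the same for both.

\section{Mathematical framework}\label{sec:setup}

\subsection{The honeycomb and its Hamiltonian}

Let $\Lambda=\Z\vo_1\oplus\Z\vo_2$, where $\vo_1=(\frac{\sqrt3}{2},\frac12)$ and
$\vo_2=(\frac{\sqrt3}{2},-\frac12)$, and let
\[
 \be^1=\tfrac13(\vo_1+\vo_2),\qquad \be^2=\be^1-\vo_2,\qquad \be^3=\be^1-\vo_1 .
\]
The $A$-sites are the points of $\Lambda$, and the $B$-sites are those of
$\be^1+\Lambda$. The neighbors of an $A$-site $\br$ are the three points
$\br+\be^\nu$; those of a $B$-site $\br$ are the three points $\br-\be^\nu$. Note
that
\begin{equation}\label{eq:bonds}
 \be^1+\be^2+\be^3=0,\qquad
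 \{\be^3-\be^1,\ \be^3-\be^2\}\ \text{is a basis of }\Lambda .
\end{equation}
Functions on $\HH_\sharp$ are extended by zero to $\HH$. For $\br\in\HH_\sharp$,
the value $(H_\sharp\psi)(\br)$ is the sum of $\psi$ over the three neighbors of
$\br$.

\subsection{Coordinates based at the frontier}\label{sec:frontier}

Complete $\bv_1$ to a basis $\{\bv_1,\bv_2\}$ of $\Lambda$, with $\bv_2$ pointing
into the half-plane. A cell of $\Lambda$ has area $\sqrt3/2$, so the component of
$\bv_2$ normal to $\bl$ is $\mu$. Each sublattice thus consists of rows parallel
to $\bl$ with spacing $\mu$, and $0\le D_A,D_B<\mu$.

Choose an $A$-site $\ba$ and a $B$-site $\bb$ of $\HH_\sharp$ at distances $D_A$
and $D_B$ from $\bl$. The sites of $\HH_\sharp$ are then
\[
 \ba+m\bv_1+n\bv_2\quad\text{and}\quad\bb+m\bv_1+n\bv_2,\qquad m\in\Z,\ n\ge0 .
\]
Define integers $m_\nu,n_\nu$ by writing the neighbors of $\bb$ as
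\begin{equation}\label{eq:mn}
 \bb-\be^\nu=\ba+m_\nu\bv_1+n_\nu\bv_2,\qquad \nu=1,2,3 .
\end{equation}
We need only two facts about these integers, and both come from
\eqref{eq:bonds}. Taking differences in \eqref{eq:mn} shows that
\begin{equation}\label{eq:basis}
 \{(m_1-m_3,\,n_1-n_3),\ (m_2-m_3,\,n_2-n_3)\}\ \text{is a basis of }\Z^2 .
\end{equation}
Summing \eqref{eq:mn} over $\nu$ and taking normal components shows that
\begin{equation}\label{eq:s}
 s:=n_1+n_2+n_3=\frac{3(D_B-D_A)}{\mu}.
\end{equation}
Since $|D_B-D_A|<\mu$, the integer $s$ satisfies $|s|\le2$. The edge is armchair,
balanced zigzag or unbalanced zigzag according as $|s|=0$, $1$ or $2$, and $s>0$
means that $D_A<D_B$.

\begin{remark}
The arithmetic form of the classification in \cite{FFW} also follows. Write
$\bv_i=a_{i1}\vo_1+a_{i2}\vo_2$, with the sign of $\bv_1$ chosen so that
$\det(a_{ij})=1$. The $\bv_2$-coordinates of $3\be^1$ and $3(\bb-\ba)$ are
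$a_{11}-a_{12}$ and $s$. These two vectors differ by an element of $3\Lambda$, so
$s\equiv a_{11}-a_{12}\pmod 3$.
\end{remark}

\subsection{The zero energy equations}\label{sec:equations}

Every bond joins an $A$-site to a $B$-site. Hence $\psi$ solves \eqref{eq:es} if
and only if its $A$-part and its $B$-part do so separately. Put $w=e^{ik}$, and
write the $A$-part as $\psi(\ba+m\bv_1+n\bv_2)=w^mu(n)$. By \eqref{eq:mn}, it
solves \eqref{eq:es} exactly when $u\in l^2(\Z)$ and
\begin{equation}\label{eq:rec}
 \sum_{\nu=1}^3w^{m_\nu}u(n+n_\nu)=0\quad\text{for }n\ge0,\qquad
 u(n)=0\quad\text{for }n<0 .
\end{equation}
The neighbors of $\ba$ are $\ba+\be^\nu=\bb-m_\nu\bv_1-n_\nu\bv_2$. The $B$-part
therefore obeys \eqref{eq:rec} with $(m_\nu,n_\nu)$ replaced by
$(-m_\nu,-n_\nu)$. This replacement preserves \eqref{eq:basis} and changes $s$ to
$-s$.

\section{Zero energy edge states}\label{sec:zero}

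With \eqref{eq:rec} we associate the \emph{edge polynomial} $h$ and its root
count $N$:
\[
 h(w,\zeta)=\sum_{\nu=1}^3w^{m_\nu}\zeta^{n_\nu},\qquad
 N(w)=\cN[h(w,\cdot)],\qquad w\in\T .
\]
By \eqref{eq:basis} the $n_\nu$ are not all equal. One of them therefore differs
from both of the others, and $h(w,\cdot)$ is never identically zero.

\subsection{Solving the difference equation}

The following lemma allows multiple zeros, as well as zeros on $\T$.

\begin{lemma}\label{lem:WH}
For every $w\in\T$, the $l^2$ solutions of \eqref{eq:rec} form a space of
dimension $\max\{N(w),0\}$.
\end{lemma}

\begin{proof}
Fix $w$ and drop it from the notation. Choose $d\ge0$ so that $\zeta^dh$ is a
polynomial. Write $\zeta^dh=pq$, where $p$ is monic with all its zeros in
$|\zeta|<1$, and $q$ has no zeros there. Then $\deg p=N+d$.

For $u\in l^2(\Z)$ vanishing on $n<0$, let
\[
 U(\zeta)=\sum_{n\ge0}u(n)\zeta^{-n-1},\qquad |\zeta|>1 .
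\]
The coefficient of $\zeta^{-n-1}$ in $hU$ is $\sum_\nu w^{m_\nu}u(n+n_\nu)$. Thus
$u$ solves \eqref{eq:rec} if and only if $hU$ is a polynomial.

Suppose that $hU$ is a polynomial $Q$, so that $U=\zeta^dQ/(pq)$ is rational. The
Cauchy--Schwarz inequality gives $|U(\zeta)|\le\|u\|\,(|\zeta|^2-1)^{-1/2}$ for
$|\zeta|>1$, so $U$ has no pole in $|\zeta|\ge1$. Hence $q$ divides $Q$, and
\begin{equation}\label{eq:U}
 U=\frac{\zeta^dR}{p}\quad\text{with $R$ a polynomial},\qquad \deg R<N .
\end{equation}
The bound on the degree holds because $U$ vanishes at infinity. (If $N\le0$, it
means that $R=0$.)

Conversely, any $U$ of the form \eqref{eq:U} is holomorphic on a neighborhood of
$|\zeta|\ge1$ and vanishes at infinity. Its coefficients $u(n)$ decay
exponentially, and $hU=qR$ is a polynomial. The solutions thus correspond,
linearly and bijectively, to the polynomials $R$ of degree less than $N$.
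\end{proof}

\subsection{Proof of the classification}

The next proposition is proved in Section~\ref{sec:count}.

\begin{proposition}[Root count]\label{prop:count}
Let the integers $m_\nu,n_\nu$ satisfy \eqref{eq:basis}, let
$s=n_1+n_2+n_3$ satisfy $|s|\le2$, and let $k\in[0,2\pi]$. Then $N(e^{ik})=1$ if
\[
 s=1\ \text{and}\ k\in I,\qquad\text{or}\qquad s=2\ \text{and}\ k\in J .
\]
In every other case, $N(e^{ik})\le0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:WH} and Proposition~\ref{prop:count}, the solutions of
\eqref{eq:es} supported on $A$-sites form a one-dimensional space if $s=1$ and
$k\in I$, or if $s=2$ and $k\in J$. Otherwise this space is $\{0\}$. By
Section~\ref{sec:equations}, the same holds for $B$-sites with $-s$ in place of
$s$, and the space of all solutions is the direct sum of these two spaces. In
view of \eqref{eq:s}, this is the statement of the theorem.
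\end{proof}

\section{Zeros of the edge polynomial}\label{sec:count}

In this section we prove Proposition~\ref{prop:count}. Name the three terms of
$h$:
\[
 x=w^{m_1}\zeta^{n_1},\qquad y=w^{m_2}\zeta^{n_2},\qquad z=w^{m_3}\zeta^{n_3}.
\]
By \eqref{eq:basis}, the map $\Phi(w,\zeta)=(x/z,\,y/z)$ is an automorphism of
the group $\T^2$. Let
\[
 (\eta,\tau)=\Phi^{-1}(\omega,\omega^2).
\]
This element has order three, so $\eta^3=\tau^3=1$.

\begin{lemma}[Sum rule]\label{lem:sum}
If $w\in\T$ and $w^3\ne1$, then
\begin{equation}\label{eq:sum}
 N(w)+N(\eta w)+N(\eta^2w)=s .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $(w,\zeta)$ by $(\eta w,\tau\zeta)$ turns $(x,y,z)$ into
$c\,(\omega x,\omega^2y,z)$, where $c=\eta^{m_3}\tau^{n_3}$ satisfies $c^3=1$. By
\eqref{eq:cubic},
\[
 h(w,\zeta)\,h(\eta w,\tau\zeta)\,h(\eta^2w,\tau^2\zeta)=x^3+y^3+z^3-3xyz .
\]
Applying $\cN$ to the left side gives the left side of \eqref{eq:sum}. For
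$\zeta\in\T$ we have $(x^3/z^3,\,y^3/z^3)=\Phi(w^3,\zeta^3)\ne(1,1)$, because
$w^3\ne1$. The unit complex numbers $x^3,y^3,z^3$ are therefore not all equal,
and
\[
 |x^3+y^3+z^3|<3=|3xyz| .
\]
By Rouch\'e's theorem, applying $\cN$ to the right side gives $\cN[xyz]=s$.
\end{proof}

\begin{lemma}[Dependence on $w$]\label{lem:jump}
Let $w_0\in\T$. For all $w\in\T$ sufficiently close to $w_0$,
\begin{equation}\label{eq:jump}
 N(w_0)\le N(w)\le N(w_0)+Z(w_0),
\end{equation}
where $Z(w_0)$ is the number of the two points $\eta,\bar\eta$ that equal $w_0$.
In particular, $N$ is constant on each arc of $\T\setminus\{\eta,\bar\eta\}$.
\end{lemma}

\begin{proof}
We first check that $h(w_0,\cdot)$ has exactly $Z(w_0)$ zeros on $\T$, counted
with multiplicity. If $h=0$ at a point of $\T^2$, then $|1+x/z|=|y/z|=1$ there,
which forces $(x/z,y/z)=(\omega,\omega^2)$ or $(\omega^2,\omega)$. The zeros of
$h$ on $\T^2$ are thus the two distinct points $(\eta,\tau)$ and
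$(\bar\eta,\bar\tau)$. They are simple in $\zeta$, since at these points
\[
 \zeta\,\partial_\zeta h=z\,(n_1\omega^{\pm1}+n_2\omega^{\mp1}+n_3),
\]
and this could vanish only if $n_1=n_2=n_3$.

Now choose $\varepsilon\in(0,1)$ so that $h(w_0,\cdot)$ has no other zeros in
$1-\varepsilon\le|\zeta|\le1+\varepsilon$. For $w$ close to $w_0$, apply
Rouch\'e's theorem to $h(w,\cdot)$ and $h(w_0,\cdot)$ on the circles
$|\zeta|=1\pm\varepsilon$. The number of zeros minus poles of $h(w,\cdot)$ is
$N(w_0)$ inside the smaller circle and $N(w_0)+Z(w_0)$ inside the larger one.
Since the only possible pole is at $0$, this gives \eqref{eq:jump}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
There are two cases.

\smallskip
\noindent\textbf{Case 1: $\eta=1$.}
By Lemma~\ref{lem:jump}, $N$ is constant on $\T\setminus\{1\}$, and by
\eqref{eq:sum} its value there is $s/3$. This is an integer and $|s|\le2$, so
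$s=0$ and $N=0$ on $\T\setminus\{1\}$. Finally, \eqref{eq:jump} gives $N(1)\le0$.

\smallskip
\noindent\textbf{Case 2: $\{\eta,\bar\eta\}=\{e^{2\pi i/3},e^{4\pi i/3}\}$.}
By Lemma~\ref{lem:jump}, $N(e^{ik})$ takes a constant value $N_I$ for $k\in I$,
and a constant value $N_J$ for $k\in J$. If $w_0$ is either of the two common
endpoints of these arcs, then $Z(w_0)=1$, and \eqref{eq:jump} shows that $N_I$
and $N_J$ both belong to $\{N(w_0),N(w_0)+1\}$. The sum rule at $w=-1$ involves
$k=\pi\in I$ and $k=\pi/3,\,5\pi/3\in J$. Hence
\[
 N_I+2N_J=s,\qquad |N_I-N_J|\le1 .
\]
So $N_J$ is the integer nearest to $s/3$, and we obtain
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|rrrrr}
 s   & -2 & -1 & 0 & 1 & 2\\ \hline
 N_I &  0 & -1 & 0 & 1 & 0\\
 N_J & -1 &  0 & 0 & 0 & 1
\end{array}
\]
At the two endpoints, $N(w_0)\le\min\{N_I,N_J\}\le0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

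\section{A formula for the flat band states}\label{sec:formula}

The proof of Lemma~\ref{lem:WH} also yields the first of the representation
formulas in \cite[Section~6]{FFW}.

\begin{corollary}
Suppose that there is a zero energy edge state on the $A$-sites with
quasimomentum $k$. Let $\zeta_1,\dots,\zeta_r$ be the zeros of $h(e^{ik},\cdot)$
in $0<|\zeta|<1$, listed with multiplicity. Up to a constant factor, the state is
\[
 \psi(\ba+m\bv_1+n\bv_2)=e^{ikm}
 \sum_{\substack{l_1+\dots+l_r=n\\ l_1,\dots,l_r\ge0}}
 \zeta_1^{l_1}\cdots\zeta_r^{l_r},\qquad m\in\Z,\ n\ge0 .
\]
(If $r=0$, the sum is $1$ for $n=0$ and $0$ for $n>0$.) For a state on the
$B$-sites, replace $\ba$ by $\bb$ and $h(e^{ik},\zeta)$ by
$h(e^{-ik},\zeta^{-1})$.
\end{corollary}

\begin{proof}
Here $N(e^{ik})=1$, so $\deg p=d+1$, and we may take $R=1$ in \eqref{eq:U}. Then
\[
 U(\zeta)=\zeta^{-1}\prod_{j=1}^r(1-\zeta_j/\zeta)^{-1}.
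\]
Expanding each factor as a geometric series gives the formula. The statement for
$B$-sites follows from Section~\ref{sec:equations}.
\end{proof}

\end{document}
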